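\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{nosep,topsep=0.5ex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\Oh}{\mathcal O}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lay}{\operatorname{layer}}

\title{Building the connectivity carcass deterministically\\ with $\Oh(\log^2|S|)$ max-flow computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

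\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and positive integer weights, and let $S\subseteq V$ have $k\ge 2$ vertices. The connectivity carcass of Dinitz and Vainshtein represents all $S$-mincuts, that is, all cuts of least capacity among those that divide $S$. Baswana and Pandey gave the first complete account of this structure, and built it with $\Oh(k)$ max-flow computations. For one of its three components, the skeleton, He, Huang and Saranurak gave a Monte Carlo algorithm that uses $\Oh(\log^4 n)$ max-flow computations. We prove the following.
\begin{enumerate}
\item The entire carcass can be built deterministically with $\Oh(\log^2 k)$ max-flow computations and $\Oh(m\log^2 k)$ additional time. For polynomially bounded weights, this is $m^{1+o(1)}$ time in total.
\item Within the same bounds, the vertices of $S$ can be given $\Oh(\log k)$ ranks so that every $S$-mincut isolates one vertex of $S$ from all others of equal or higher rank. This also improves the deterministic bound for finding a single $S$-mincut.
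\item With $\Oh(n)$ space, an $S$-mincut separating two given vertices, if there is one, is identified in $\Oh(1)$ time. Its edges are listed from the adjacency lists in time proportional to their number.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and positive integer weights. Fix a set $S\subseteq V$ of $k\ge2$ vertices, called \emph{terminals}. A cut with terminals on both sides is an $S$-cut, and an $S$-cut of least capacity is an $S$-mincut, or Steiner mincut. We denote this capacity by $\lambda$.

The two extreme choices of $S$ are classical. For $S=\{s,t\}$, all $S$-mincuts are described by the directed acyclic graph (DAG) of Picard and Queyranne \cite{PQ}, also called a \emph{strip}. For $S=V$, they are described by the cactus of Dinitz, Karzanov and Lomonosov \cite{DKL}. In both cases the description of all mincuts costs little more than a single mincut: the strip needs one maximum flow, and the cactus needs near-linear time \cite{KP}.

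For general $S$, the corresponding description is the \emph{connectivity carcass} of Dinitz and Vainshtein \cite{DV94,DV95,DV00}. Baswana and Pandey \cite{BP25} supplied complete proofs of its properties, and showed how to build it with $\Oh(k)$ max-flow computations. Even with an almost-linear max-flow algorithm, this takes $km^{1+o(1)}$ time. In this article we replace the factor $k$ by $\log^2k$, without using randomness.

\subsection{Overview of the connectivity carcass}

The carcass has three components.
\begin{itemize}
\item The \emph{flesh} $\cF$. Two vertices lie in the same \emph{unit} if no $S$-mincut separates them, and $\cF$ is obtained from $G$ by contracting each unit. It is stored implicitly, as the map $\Phi$ from vertices to units.
\item The \emph{skeleton} $\cH$. This is a cactus of size $\Oh(k)$ whose minimal cuts represent the bipartitions of $S$ induced by $S$-mincuts. The $S$-mincuts that induce a given bipartition form a strip.
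\item The \emph{projection mapping} $\pi$. It sends each unit to a node or a path of $\cH$, and thereby determines the role of the unit in each of these strips.
\end{itemize}

The main theorem of \cite{BP25} (Theorem 2 there) states that these components take $\Oh(n)$ space beyond the adjacency lists of $G$, characterize all $S$-mincuts, and can be built with $\Oh(k)$ max-flow computations. It also gives two queries, each taking $\Oh(m+n)$ time. One finds an $S$-mincut containing a given edge. The other builds the strip of two terminals that some $S$-mincut separates.

\subsection{Overview of the existing algorithms}

A single $S$-mincut can be found with polylogarithmically many max-flow computations. Li and Panigrahi \cite{LP} achieved this with randomization, by computing isolating cuts for random subsets of $S$. Their deterministic version relies on expander decomposition and takes $\Oh(m^{1+\epsilon})$ additional time. Ding and Li \cite{DL} reduced the additional time to near-linear, using a decomposition based on the cut-matching game. Their number of max-flow computations is an unspecified power of $\log n$. The decomposition alone uses $\Oh(\log^2n)$ of them, and it is called inside two nested loops of logarithmic length.

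The work closest to ours is that of He, Huang and Saranurak \cite{HHS}. They compute a cactus for the bipartitions of $S$, and hence the skeleton, by a Monte Carlo algorithm. That cactus does not locate the vertices outside $S$. We know of no earlier construction of the flesh and the projection mapping with polylogarithmically many max-flow computations, even a randomized one.

\begin{center}
\begin{tabular}{llll}
\hline
 & Output & Max-flow computations & Type\\
\hline
Ding and Li \cite{DL} & one $S$-mincut & $(\log n)^{\Oh(1)}$ & deterministic\\
He, Huang and Saranurak \cite{HHS} & skeleton & $\Oh(\log^4 n)$ & Monte Carlo\\
Baswana and Pandey \cite{BP25} & carcass & $\Oh(k)$ & deterministic\\
This article & carcass & $\Oh(\log^2 k)$ & deterministic\\
\hline
\end{tabular}
\end{center}

On the query side, the oracle of \cite{BP22} uses $\Oh(n)$ space and reports an $S$-mincut containing a given edge in $\Oh(n)$ time. More recently, the carcass has become the main ingredient of $\Oh(n)$-space structures for single-source and all-pairs mincuts \cite{BPPa,BKP,BPPb}. In particular, Bhanja, Parter and Petruschka \cite{BPPb} recover the nodes of the strip of any vertex pair, in topological order, in $\Oh(n)$ time. After that step they test in $\Oh(1)$ time whether a mincut of the pair separates two given vertices. The main theorems of these articles concern space and query time, whereas our main concern is the construction.

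\subsection{Our Contribution}

\noindent 1.~\textbf{A deterministic ranking of the terminals.}\\
We compute sets $S=R_0\supset R_1\supset\dots\supset R_\ell=\{r\}$, with $\ell=\Oh(\log k)$, such that the side of any $S$-mincut that avoids $r$ meets some $R_i$ in exactly one terminal. To pass from $R_i$ to $R_{i+1}$, we delete terminals that can simultaneously send more than $\lambda/2$ units of flow each to the terminals that remain. A set of capacity $\lambda$ that avoids the remaining terminals cannot contain two deleted ones. An error-correcting code provides $\Oh(\log k)$ flow problems, one of which allows us to delete a constant fraction of $R_i$.

Shrinking the terminal set in rounds is the framework of \cite{LP,DL}. Their rounds use a graph decomposition, and reduce the problem to cuts with polylogarithmically many terminals on one side. Our rounds need no decomposition, and reduce it to cuts with exactly one. The ranks form a unique-maximum coloring of the $S$-mincuts, and peeling off one class at a time is the usual way to obtain such colorings \cite{ELRS}.

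\medskip
\noindent 2.~\textbf{The carcass from strips of near-linear total size.}\\
The $S$-mincuts that share their terminal of highest rank form one strip. Grouping mincuts by their first vertex in some order is familiar from constructions of the global cactus \cite{KT,Fle}, but for an arbitrary order the strips may have total size $\Theta(km)$. With our ranks, the maximal isolating cuts of \cite{HHS} confine them to total size $\Oh(m\log k)$. (A representation of the minimum isolating cuts of a single terminal set also underlies the work of Hirai and Iwamasa \cite{HI}.) We then extract all three components of the carcass from these strips, with no further flow computation.

\medskip
\noindent 3.~\textbf{Constant-time separation queries.}\\
The construction produces a maximal laminar family of $S$-mincuts. Standard uncrossing shows that this family separates every two units, so it answers separation queries by itself.

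\medskip
Our results are collected in the next theorem. The notion of a max-flow computation is made precise in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Given $G$ and $S$, a deterministic algorithm performs $\Oh(\log^2k)$ max-flow computations, spends $\Oh(m\log^2k)$ additional time, and outputs a data structure of size $\Oh(n)$. The structure contains $\lambda$, the implicit flesh $\cF$, the skeleton $\cH$, the projection mapping $\pi$, and an ordering of $V$. It has the following properties.
\begin{enumerate}
\item The $S$-mincuts are exactly the mincuts of the strips associated with the minimal cuts of $\cH$.
\item Given $x,y\in V$, it decides in $\Oh(1)$ time, without access to $G$, whether an $S$-mincut separates $x$ and $y$. If so, it returns one side of such a cut as an interval of the ordering. With access to the adjacency lists, which the algorithm sorts, it lists the edges of this cut in time proportional to their number, hence in $\Oh(\lambda)$ time.
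\item Given terminals $u,v$ that some $S$-mincut separates, their strip can be built in $\Oh(m+n)$ time.
\end{enumerate}
\end{theorem}

The construction bound and property 2 are the improvements over \cite{BP25}. Properties 1 and 3 are proved there, and hold here because we build the same carcass. The deterministic max-flow algorithm of van den Brand et al.\ \cite{Brand} runs in $m^{1+o(1)}$ time for polynomially bounded integer capacities, which gives the following.

\begin{corollary}
For polynomially bounded weights, the connectivity carcass of any set $S$ can be built deterministically in $m^{1+o(1)}$ time.
\end{corollary}

\subsection{Organization of the manuscript}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:existing} states the earlier results that we use. Section~\ref{sec:rank} computes the ranks, and Section~\ref{sec:strips} derives the strips from them. Sections~\ref{sec:flesh}, \ref{sec:skeleton} and \ref{sec:projection} build the flesh, the skeleton and the projection mapping. Section~\ref{sec:queries} treats the queries and completes the proof of Theorem~\ref{thm:main}.

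\section{Preliminaries}\label{sec:prelim}

We write $w(uv)$ for the weight of an edge $uv$, and $c(A)$ for the total weight of the edges with exactly one endpoint in $A\subseteq V$. Reading weights as multiplicities turns $G$ into an unweighted multigraph with the same capacities, so the structural results of \cite{BP25} apply to $G$. Arithmetic operations on capacities take constant time.

A \emph{max-flow computation} finds a maximum flow in an undirected graph with $\Oh(n)$ vertices and $\Oh(m)$ edges. Several instances of this total size count as one computation, since we may identify all their sources and identify all their sinks.

\subsection{Rooted $S$-mincuts}

Fix a terminal $r$, the \emph{root}. Everything in this section and the next holds for any choice of $r$; the algorithm makes its choice in Section~\ref{sec:rank}. We represent a cut by its side that avoids $r$. The \emph{trace} of a set $A$ is $A\cap S$. Define
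\[
\cM=\{A\subseteq V\setminus\{r\}: A\cap S\neq\emptyset,\ c(A)=\lambda\},\qquad \cV=\{A\cap S: A\in\cM\}.
\]
Thus $\cM$ represents the $S$-mincuts, and $\cV$ represents what \cite{BP25} calls the valid cuts of $S$.

\begin{lemma}\label{lem:submod}
Let $A,B\in\cM$.
\begin{enumerate}
\item If $A\cap B$ contains a terminal, then $A\cap B$ and $A\cup B$ belong to $\cM$.
\item If each of $A\setminus B$ and $B\setminus A$ contains a terminal, then both belong to $\cM$.
\end{enumerate}
At least one of the two hypotheses holds.
\end{lemma}
\begin{proof}
In either case the two new sets avoid $r$ and contain a terminal, so each has capacity at least $\lambda$. Their capacities sum to at most $c(A)+c(B)=2\lambda$, by submodularity in the first case and posimodularity in the second. If $A\cap B$ has no terminal, the second hypothesis holds.
\end{proof}

By Lemma~\ref{lem:submod}(1), for each $X\in\cV$ there is a smallest member $N(X)$ and a largest member $F(X)$ of $\cM$ with trace $X$. These are the tight and the loose mincut of $X$.

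\begin{definition}[Stretched vertex]
A set $X\in\cV$ \emph{distinguishes} a vertex $v$ if $v\in F(X)\setminus N(X)$. A vertex is \emph{stretched} if some member of $\cV$ distinguishes it.
\end{definition}

\subsection{Laminar families}

Two sets $A$ and $B$ \emph{overlap} if $A\cap B$, $A\setminus B$ and $B\setminus A$ are all non-empty. For sets that avoid $r$, this means that the two cuts cross. A family is \emph{laminar} if no two of its members overlap.

Consider a laminar family of non-empty proper subsets of a ground set. Its \emph{tree} has the ground set as its root and the members as its other nodes. The parent of a member is the smallest node that properly contains it. Each element is \emph{stored} at the smallest node containing it. The size of the tree is linear in the size of the ground set. We need the standard uncrossing lemma.

\begin{lemma}\label{lem:uncross}
Let $\cA$ be laminar, and let a set $A$ overlap $B\in\cA$. Each of $A\cap B$, $A\cup B$, $A\setminus B$ and $B\setminus A$ overlaps fewer members of $\cA$ than $A$ does.
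\end{lemma}
\begin{proof}
None of the four sets overlaps $B$. It remains to show that a member $C\in\cA$ that does not overlap $A$ overlaps none of them. Note that $C$ does not overlap $B$ either. If $C$ contains one of $A,B$, then it meets the other and is not contained in it, so $C\supseteq A\cup B$. Otherwise $C$ is inside or disjoint from each of $A$ and $B$, and hence inside or disjoint from each of the four sets.
\end{proof}

\section{Existing structures and algorithms}\label{sec:existing}

\subsection{The skeleton and the projection mapping}

We restate the structure of the carcass in rooted form. Let $\cL^*$ consist of the members of $\cV$ that overlap no member of $\cV$. Let $T^*$ be its tree, with ground set $S$.

\begin{theorem}[Skeleton; Section 2.3, Theorem 3 and Appendix B of \cite{BP25}]\label{thm:skeleton}
Some nodes of $T^*$ are designated as \emph{circular}. A circular node $Y$ stores no terminal, and its children are arranged in a sequence $Y_1,\dots,Y_p$ with $p\ge3$, unique up to reversal. The following hold.
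\begin{enumerate}
\item The members of $\cV\setminus\cL^*$ are exactly the sets $Y_a\cup Y_{a+1}\cup\dots\cup Y_b$, where $Y$ is circular, $1\le a<b\le p$, and $(a,b)\ne(1,p)$.
\item If $X,X'\in\cV$ overlap, their symmetric difference is not in $\cV$.
\end{enumerate}
The skeleton $\cH$ is obtained from $T^*$ by replacing each circular node $Y$ with a cycle of $p+1$ nodes. These are attached, in order, to the edges leading to the parent of $Y$ and to $Y_1,\dots,Y_p$.
\end{theorem}

The root of $T^*$ stores $r$, so it is not circular. The edges of $\cH$ outside the cycles are its \emph{tree edges}. They are the edges of $T^*$, and we associate $X\in\cL^*$ with the edge joining $X$ to its parent. A path of $\cH$ is \emph{proper} if it uses at most one edge of each cycle. A proper path is determined by its endpoints.

\begin{theorem}[Projection; Theorems 4, 7 and 9 of \cite{BP25}]\label{thm:projection}
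Let $v\in V$, and write $\pi(v)$ for the projection of its unit.
\begin{enumerate}
\item If $v$ is stretched, $\pi(v)$ is a proper path whose first and last edges are tree edges. Its tree edges are exactly those associated with the members of $\cL^*$ that distinguish $v$.
\item Otherwise, $\pi(v)$ is a non-circular node of $T^*$. For every $X\in\cL^*$, we have $v\in N(X)$ if and only if $\pi(v)$ lies in the subtree rooted at $X$.
\end{enumerate}
\end{theorem}

\subsection{Isolating cuts}

Let $R\subseteq V$ with $|R|\ge2$. An \emph{isolating cut} of $s\in R$ with respect to $R$ is a set $A$ with $A\cap R=\{s\}$. By submodularity, the minimum isolating cuts of $s$ are closed under union, so one of them contains all the others. Let $\mu(R)$ be the least capacity of an isolating cut, over all $s\in R$. Since $G$ is connected, $\mu(R)>0$.

\begin{theorem}[He, Huang and Saranurak; Section 3 of \cite{HHS}]\label{thm:iso}
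The largest minimum isolating cuts of all $s\in R$ can be found deterministically with $\Oh(\log|R|)$ max-flow computations and $\Oh(m\log|R|)$ additional time. Every vertex of $G$ lies in at most two of these sets.
\end{theorem}

\subsection{An error-correcting code}

Porat and Rothschild \cite{PR} give a deterministic construction of linear codes that meet the Gilbert--Varshamov bound. Let $q$ be a prime power, $0<\delta<1-1/q$, and $h\le(1-H_q(\delta))L$, where $H_q$ is the $q$-ary entropy function. They construct, in $\Oh(q^hL)$ time, a $q$-ary linear code of length $L$, dimension $h$ and distance at least $\delta L$. Taking $q=5$, $\delta=2/3$ and $h=\lceil\log_5|R|\rceil$, and listing the codewords, gives the following.

\begin{lemma}\label{lem:code}
Let $|R|\ge2$. In $\Oh(|R|\log^2|R|)$ deterministic time, one can assign to the elements of $R$ words of a common length $L=\Oh(\log|R|)$ over five letters, with $L$ divisible by $3$, so that the words of any two elements differ in at least $2L/3$ positions.
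\end{lemma}

\section{Ranking the terminals}\label{sec:rank}

This section establishes the following theorem.

\begin{theorem}[\textsc{Ranking}]\label{thm:rank}
With $\Oh(\log^2k)$ max-flow computations and $\Oh(m\log^2k)$ additional time, one can deterministically compute sets $S=R_0\supsetneq R_1\supsetneq\dots\supsetneq R_\ell=\{r\}$, where $\ell=\Oh(\log k)$, with the following property. Let the \emph{rank} of a terminal be the largest $i$ for which it belongs to $R_i$, and take $r$ as the root. Then every $A\in\cM$ contains a unique terminal of highest rank. Moreover, $\lambda=\min_{i<\ell}\mu(R_i)$.
\end{theorem}

We first analyse a single round, in which a set $R$ of at least two terminals loses a constant fraction of its elements. Put $\mu=\mu(R)$.

\subsection{Flow problems defined by a code}

For $B\subseteq R$, form a network $G_B$ from $G$ as follows. Add a source, and join it to each $b\in B$ by an edge of capacity $\mu$. Add a sink, and merge all of $R\setminus B$ into it. By the max-flow min-cut theorem, the value of a maximum flow in $G_B$ is
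\begin{equation}\label{eq:val}
\val(B)=\min\{\,c(C)+\mu\,|B\setminus C| \;:\; C\subseteq V,\ C\cap R\subseteq B\,\}.
\end{equation}
Give the elements of $R$ the words of Lemma~\ref{lem:code}, and put $\Delta=2L/3$. For a position $j$ and a letter $a$, let $B_{j,a}$ be the set of elements whose word has $a$ in position $j$. There are $5L$ such sets, and each element of $R$ lies in exactly $L$ of them.

The next lemma says that the source edges of these networks are on average at least two-thirds full. It can be deduced from the multiflow theorem of Lov\'asz \cite{Lov} and Cherkassky \cite{Che}. We give a direct proof, by the ball-growing argument commonly used for multiway cuts.

\begin{lemma}\label{lem:average}
$\sum_{j,a}\val(B_{j,a})\ge \Delta\,\mu\,|R|$.
\end{lemma}
\begin{proof}
Let $C_{j,a}$ attain the minimum in \eqref{eq:val} for $B_{j,a}$. We use $0/1$ vectors indexed by the pairs $(j,a)$, and write $\|\cdot\|$ for the $\ell_1$ norm. For $v\in V$, let $x_v$ indicate the sets $C_{j,a}$ that contain $v$. For $s\in R$, let $y_s$ indicate the sets $B_{j,a}$ that contain $s$. Since $C_{j,a}\cap R\subseteq B_{j,a}$, we have $x_s\le y_s$ coordinatewise. Summing \eqref{eq:val} therefore gives
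\begin{equation}\label{eq:sum}
\sum_{j,a}\val(B_{j,a})=\sum_{uv\in E}w(uv)\,\|x_u-x_v\|+\mu\sum_{s\in R}\|x_s-y_s\|.
\end{equation}
For distinct $s,s'\in R$, there are at least $\Delta$ coordinates in which $y_s$ is $1$ and $y_{s'}$ is $0$, and at least $\Delta$ in which the reverse holds. Hence
\begin{equation}\label{eq:far}
\|y_s-y_{s'}\|\ge2\Delta\qquad\text{and}\qquad\|y_s-x_{s'}\|\ge\Delta .
\end{equation}

For $s\in R$ and $v\in V$, define the integer $\varphi_s(v)=\max\{0,\Delta-\|x_v-y_s\|\}$. By \eqref{eq:far}, $\varphi_s$ vanishes on $R\setminus\{s\}$. So for $h=1,\dots,\varphi_s(s)$, the set $\{v:\varphi_s(v)\ge h\}$ is an isolating cut of $s$, and has capacity at least $\mu$. An edge $uv$ lies in at most $|\varphi_s(u)-\varphi_s(v)|$ of these cuts. Thus
\begin{equation}\label{eq:ball}
\sum_{uv\in E}w(uv)\,|\varphi_s(u)-\varphi_s(v)|\ \ge\ \mu\,\varphi_s(s)\ \ge\ \mu\,(\Delta-\|x_s-y_s\|).
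\end{equation}

We claim that for all $u,v\in V$,
\begin{equation}\label{eq:lip}
\sum_{s\in R}|\varphi_s(u)-\varphi_s(v)|\le\|x_u-x_v\|.
\end{equation}
By the first inequality of \eqref{eq:far}, at most one of the functions $\varphi_s$ is positive at any given vertex. If at most one term of the sum is non-zero, \eqref{eq:lip} follows from the triangle inequality. Otherwise $\varphi_s(u)>0$ and $\varphi_{s'}(v)>0$ for some $s\ne s'$, and the sum equals
\[
2\Delta-\|x_u-y_s\|-\|x_v-y_{s'}\|\ \le\ \|y_s-y_{s'}\|-\|x_u-y_s\|-\|x_v-y_{s'}\|\ \le\ \|x_u-x_v\|.
\]
This proves the claim. Now sum \eqref{eq:ball} over $s\in R$ and apply \eqref{eq:lip}. The result is that the right-hand side of \eqref{eq:sum} is at least $\Delta\mu|R|$.
\end{proof}

\subsection{Deleting a constant fraction of the terminals}

Since two-thirds exceeds one-half, many individual source edges must be more than half full. This is what a round needs.

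\begin{lemma}\label{lem:round}
Given $R$ and $\mu$, with $\Oh(\log|R|)$ max-flow computations and $\Oh(m\log|R|+|R|\log^2|R|)$ additional time, one can find a set $D\subsetneq R$ such that
\begin{enumerate}
\item $|D|\ge|R|/15$, and
\item every $A\subseteq V$ with $A\cap R\subseteq D$ and $|A\cap R|\ge2$ has $c(A)>\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute a maximum flow in each of the $5L$ networks $G_{B_{j,a}}$. Together they have $L|R|$ source edges. Call a source edge \emph{heavy} if it carries more than $\mu/2$ away from the source, and let $g$ be the number of heavy edges. No source edge carries more than $\mu$, so Lemma~\ref{lem:average} yields
\[
g\mu+(L|R|-g)\,\frac{\mu}{2}\ \ge\ \frac23\,L|R|\,\mu .
\]
Thus $g\ge L|R|/3$, and one of the networks has at least $|R|/15$ heavy edges. Let $D$ be the set of terminals incident on the heavy edges of this network.

Let $A$ be as in assertion 2. It contains no vertex that was merged into the sink. By conservation, the net flow that leaves $A$ through edges of $G$ equals the flow that enters it through source edges. The latter exceeds $|A\cap R|\,\mu/2\ge\mu$. Hence $c(A)>\mu$. Finally, $D\ne R$, since otherwise assertion 2 would apply to $A=V$, which has capacity $0$.
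\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Start with $R_0=S$. As long as $|R_i|\ge2$, compute $\mu(R_i)$ by Theorem~\ref{thm:iso}, obtain a set $D_i$ from Lemma~\ref{lem:round}, and put $R_{i+1}=R_i\setminus D_i$. We have $1\le|R_{i+1}|\le\frac{14}{15}|R_i|$. So the process ends with a single terminal $r$ after $\ell=\Oh(\log k)$ rounds, within the stated bounds.

Every isolating cut with respect to $R_i$ is an $S$-cut, so $\mu(R_i)\ge\lambda$ for all $i<\ell$. Let $A\in\cM$, and let $i$ be the highest rank of a terminal in $A$. Then $i<\ell$ because $r\notin A$, and $\emptyset\ne A\cap R_i\subseteq D_i$. Since $c(A)=\lambda\le\mu(R_i)$, Lemma~\ref{lem:round}(2) forces $|A\cap R_i|=1$. This is the required uniqueness. It also shows that $A$ is an isolating cut with respect to $R_i$, so $\mu(R_i)=\lambda$.
\end{proof}

In particular, the cheapest of the isolating cuts computed along the way is an $S$-mincut.

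\begin{remark}
The number of ranks is optimal up to a constant factor. Let $G$ be a cycle with unit weights and $S=V$. Then $\cM$ consists of all subpaths of the path $G-r$. Repeatedly removing the vertex of highest rank and passing to the longer remaining piece exhibits $\Omega(\log k)$ distinct ranks.
\end{remark}

\section{Strips of near-linear total size}\label{sec:strips}

From now on, the ranks and the root are those of Theorem~\ref{thm:rank}. For a member $A$ of $\cM$ or $\cV$, let $\tp(A)$ be its terminal of highest rank. The families
\[
\cM_d=\{A\in\cM:\tp(A)=d\},\qquad d\in S\setminus\{r\},
\]
partition $\cM$. If $d$ has rank $i$, then $\cM_d$ consists of the sets $A$ with $A\cap R_i=\{d\}$ and $c(A)=\lambda$.

Let $F_d$ be the largest minimum isolating cut of $d$ with respect to $R_i$. It was computed in round $i$. Call $d$ \emph{active} if $c(F_d)=\lambda$. If $d$ is not active, then $\cM_d$ is empty. If it is, then $\cM_d$ is the family of all minimum isolating cuts of $d$ with respect to $R_i$, and each of them lies inside $F_d$.

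\begin{definition}[Local strip]
Let $d$ be active. Contract $V\setminus F_d$ into a sink, and let $f_d$ be a maximum flow from $d$ to this sink. For $u,v\in F_d$, write $u\preceq_d v$, and say that $u$ \emph{precedes} $v$, if $u$ is reachable from $v$ in the residual graph of $f_d$. The strongly connected components of the residual graph on $F_d$ are called \emph{blocks}. The \emph{local strip} $\cD_d$ is the DAG on the blocks formed by the reversed residual arcs. Its \emph{size} is $|F_d|$ plus the number of edges of $G$ incident on $F_d$.
\end{definition}

A \emph{down-set} of $\cD_d$ is a subset of $F_d$ that contains, with each of its vertices, all vertices preceding it. Every down-set is a union of blocks. The first assertion below is the characterization of Picard and Queyranne \cite{PQ}, adapted to our setting.

\begin{lemma}\label{lem:strips}
\leavevmode
\begin{enumerate}
\item For active $d$, the members of $\cM_d$ are exactly the non-empty down-sets of $\cD_d$. In particular, $d$ precedes every vertex of $F_d$.
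\item Each vertex lies in $F_d$ for $\Oh(\log k)$ terminals $d$. The local strips have total size $\Oh(m\log k)$, and can be built with $\Oh(\log k)$ max-flow computations and $\Oh(m\log k)$ additional time.
\end{enumerate}
\end{lemma}
\begin{proof}
The minimum cuts between $d$ and the sink are exactly the members of $\cM_d$. A set $A$ with $d\in A\subseteq F_d$ is such a cut if and only if no residual arc leaves it. Since $F_d$ itself is one, no residual arc leaves $F_d$. So $\cM_d$ consists of the down-sets that contain $d$. Suppose a non-empty down-set avoids $d$. All its boundary edges are saturated outward, and its net outflow is zero. Its capacity is then zero, which is impossible in a connected graph. This proves assertion 1.

By Theorem~\ref{thm:iso}, a vertex lies in at most two of the sets $F_d$ of any one rank. The flow problems of one rank therefore have $\Oh(n)$ vertices and $\Oh(m)$ edges in total, and amount to one max-flow computation. The blocks and a topological order of them are found in linear time. Summing over the ranks gives assertion 2.
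\end{proof}

No flow is computed after this point.

\section{Computing the flesh}\label{sec:flesh}

We obtain the flesh from a laminar family $\cA\subseteq\cM$, with ground set $V$, which we grow greedily. Initially $\cA$ is empty, and every vertex is stored at the root $V$ of its tree. The active terminals are processed in non-increasing order of rank. For a terminal $d$, we perform two steps.
\begin{enumerate}
\item Let $U$ be the node that currently stores $d$. Scan the blocks of $\cD_d$ in topological order. \emph{Keep} a block if all its vertices are stored at $U$ and all its in-neighbors in $\cD_d$ have been kept.
\item Let $K_1,\dots,K_h$ be the kept blocks, in the order of the scan. Add the sets $A_j=K_1\cup\dots\cup K_j$, for $1\le j\le h$, to $\cA$.
\end{enumerate}
Each $A_j$ is a non-empty down-set, so $A_j\in\cM_d$. The new sets are nested and consist of vertices stored at $U$, so the family remains laminar. To update the tree, we hang the path $A_h,\dots,A_1$ below $U$ and store the vertices of $K_j$ at $A_j$. This takes time linear in the size of $\cD_d$. The whole construction thus takes $\Oh(m\log k)$ time.

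The order of processing ensures that the final family is maximal.

\begin{lemma}\label{lem:maximal}
If $A\in\cM$ overlaps no member of $\cA$, then $A\in\cA$.
\end{lemma}
\begin{proof}
Let $d=\tp(A)$, and consider the moment at which $d$ is processed. Let $B$ be a set added earlier. Its top differs from $d$ and has rank at least that of $d$, so it lies outside $A$. Hence $B\not\subseteq A$, and so either $A\subseteq B$ or $A\cap B=\emptyset$. It follows that all vertices of $A$ are stored at the same node as $d$. Since $A$ is a down-set, induction along the scan shows that all its blocks are kept. Thus $A\subseteq A_h$.

Let $j$ be least with $A\subseteq A_j$, and put $A_0=\emptyset$. If $j>1$, then $A$ and $A_{j-1}$ share $d$ and do not overlap. So in all cases $A_{j-1}\subsetneq A\subseteq A_j$. As $A$ is a union of blocks, $A=A_j$.
\end{proof}

\begin{theorem}\label{thm:flesh}
Two vertices lie in the same unit if and only if they are stored at the same node of the tree of $\cA$.
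\end{theorem}
\begin{proof}
Vertices stored at different nodes are separated by a member of $\cA$, so they lie in different units. Conversely, let $u,v$ be stored at the same node, and suppose that a member of $\cM$ separates them. Among all such members, choose $A$ to overlap as few members of $\cA$ as possible. Since $A\notin\cA$, Lemma~\ref{lem:maximal} gives a set $B\in\cA$ that overlaps $A$.

Either $B$ contains both $u$ and $v$, or it contains neither. In the first case, both $A\cap B$ and $B\setminus A$ separate $u$ and $v$. In the second, both $A\cup B$ and $A\setminus B$ do. In each case, one of the two sets belongs to $\cM$ by Lemma~\ref{lem:submod}. By Lemma~\ref{lem:uncross}, this contradicts the choice of $A$.
\end{proof}

The map $\Phi$ therefore sends each vertex to the node that stores it.

\section{Computing the skeleton}\label{sec:skeleton}

Let $\cL=\{A\cap S:A\in\cA\}$. This is a laminar subfamily of $\cV$. Let $T$ be its tree, with ground set $S$. We obtain $T$ from the tree of $\cA$ in $\Oh(n)$ time, by discarding the non-terminals and splicing out each node that stores no terminal and has one child. After a depth-first numbering of $T$, we can test in constant time whether a node contains a given terminal.

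We shall show that $T$ is the tree $T^*$ with each circular node expanded into a binary tree. We then recognize these binary trees by local tests, and carry out the tests in the local strips.

\subsection{The relation between $T$ and $T^*$}

\begin{lemma}\label{lem:maxtrace}
If $X\in\cV$ overlaps no member of $\cL$, then $X\in\cL$. In particular, $\cL^*\subseteq\cL$.
\end{lemma}
\begin{proof}
Among the members of $\cM$ with trace $X$, choose $A$ to overlap as few members of $\cA$ as possible. Suppose that $A$ overlaps $B\in\cA$, and let $X'=B\cap S$. One of $X\subseteq X'$, $X\supseteq X'$ and $X\cap X'=\emptyset$ holds. By Lemma~\ref{lem:submod}, the set $A\cap B$, $A\cup B$ or $A\setminus B$, respectively, belongs to $\cM$, and it has trace $X$. This contradicts Lemma~\ref{lem:uncross}. So $A$ overlaps no member of $\cA$, and $A\in\cA$ by Lemma~\ref{lem:maximal}.
\end{proof}

Let $Y$ be a circular node with children $Y_1,\dots,Y_p$ in $T^*$. A \emph{segment} of $Y$ is a set $Y_a\cup\dots\cup Y_b$ with $1\le a\le b\le p$. Every segment belongs to $\cV$.

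\begin{lemma}\label{lem:binary}
The segments of $Y$ that belong to $\cL$ form a subtree of $T$ with root $Y$ and leaves $Y_1,\dots,Y_p$. Each internal node of this subtree stores no terminal and has exactly two children in $T$.
\end{lemma}
\begin{proof}
We first show that any $X\in\cV$ with $Y_a\subseteq X\subseteq Y$ for some $a$ is a segment of $Y$. If $X\in\cL^*$, then $X$ is $Y_a$ or $Y$. Otherwise $Y$ is the smallest node of $T^*$ containing $X$, and the claim follows from Theorem~\ref{thm:skeleton}(1).

The sets $Y$ and $Y_1,\dots,Y_p$ are nodes of $T$ by Lemma~\ref{lem:maxtrace}. Let $I\in\cL$ be a segment other than $Y_1,\dots,Y_p$. It is a union of sets $Y_a$ properly contained in it. So $I$ stores no terminal, and each of its children in $T$ contains some $Y_a$. These children are therefore segments, and they partition $I$. Suppose there are at least three. The union of two consecutive ones is then a member of $\cV\setminus\cL$. Being a union of siblings in $T$, it overlaps no member of $\cL$. This contradicts Lemma~\ref{lem:maxtrace}.
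\end{proof}

\begin{definition}[Candidate]
A set $X\in\cL$ is a \emph{candidate} if $X$ and its parent in $T$ each store no terminal and have exactly two children. We then denote the children of $X$ by $P$ and $Q$, and its sibling by $Z$. The two \emph{tests} of $X$ ask whether $P\cup Z\in\cV$ and whether $Q\cup Z\in\cV$.
\end{definition}

\begin{lemma}\label{lem:candidate}
A set $X\in\cL$ lies outside $\cL^*$ if and only if it is a candidate and one of its tests succeeds. The outcomes of all tests determine $\cH$, which can be built from them in $\Oh(k)$ time.
\end{lemma}
\begin{proof}
If $P\cup Z$ or $Q\cup Z$ belongs to $\cV$, it overlaps $X$, so $X\notin\cL^*$. Conversely, let $X\in\cL\setminus\cL^*$. By Theorem~\ref{thm:skeleton}(1), $X$ is an internal node, other than the root, of one of the subtrees in Lemma~\ref{lem:binary}. Hence $X$ is a candidate, and $P,Q,Z$ are segments of the same circular node. One of $P$ and $Q$, say $P$, is adjacent to $Z$ in the sequence of that node. Then $P\cup Z$ is a segment, and its test succeeds. The other test fails by Theorem~\ref{thm:skeleton}(2), since $Q\cup Z$ is the symmetric difference of $X$ and $P\cup Z$.

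The tests thus identify $\cL^*$, and splicing the other members of $\cL$ out of $T$ gives $T^*$. A node of $T^*$ is circular exactly when one of its children in $T$ is spliced out; here we use $p\ge3$. To find the sequence of a circular node $Y$, order its two children in $T$ arbitrarily, and descend through its binary subtree. At each internal node $X\ne Y$, place next to $Z$ the child whose test succeeds. The leaves then appear as $Y_1,\dots,Y_p$ or in the reverse order. Theorem~\ref{thm:skeleton} now gives $\cH$.
\end{proof}

\subsection{Carrying out the tests}

For an active terminal $d$, let $X^d_1\subsetneq X^d_2\subsetneq\cdots$ be the distinct traces of the sets added to $\cA$ when $d$ was processed. We call this sequence the \emph{chain} of $d$. It has two properties.
\begin{enumerate}
\item[${\cal C}_1$:] The chain consists of all members of $\cL$ with top $d$. Any member of $\cL$ lying between two sets of the chain also has top $d$. So the chain is an upward path in $T$, and its members in $\cL^*$ form an upward path in $T^*$.
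\item[${\cal C}_2$:] Each difference $X^d_{j+1}\setminus X^d_j$ is the set of terminals of a single block of $\cD_d$. This is because the sets added for $d$ grow by one block at a time.
\end{enumerate}
For a terminal $s\in F_d$, let $\lay_d(s)$ be the least $j$ with $s\in X^d_j$, or $\infty$ if there is none. The layers can be recorded while $d$ is processed.

\begin{lemma}\label{lem:tests}
All tests can be carried out in $\Oh(m\log k)$ time in total.
\end{lemma}
\begin{proof}
There are $\Oh(k)$ tests. By symmetry, consider the test of $P\cup Z$ for a candidate $X=P\cup Q$. If $\tp(P)$ and $\tp(Z)$ have equal rank, the test fails by Theorem~\ref{thm:rank}. Otherwise, let $d$ be the one of higher rank. It is active, and any member of $\cM$ with trace $P\cup Z$ lies in $\cM_d$. By Lemma~\ref{lem:strips}(1), the test succeeds if and only if
\begin{equation}\label{eq:test}
P\cup Z\subseteq F_d,\ \text{ and no terminal outside $P\cup Z$ precedes a terminal of $P\cup Z$ in $\cD_d$.}
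\end{equation}
The parent $X\cup Z$ of $X$ stores no terminal, so it is not the root and has a top. There are three cases.

\smallskip
\noindent\emph{Case 1: $d=\tp(X\cup Z)$ and $d\in Z$.} Then $Z$ and $X\cup Z$ are consecutive in the chain of $d$. By ${\cal C}_2$, the sets $P$ and $Q$ lie in a common block, so the test fails.

\smallskip
\noindent\emph{Case 2: $d=\tp(X\cup Z)$ and $d\in P$.} Then $P=X^d_j$, $X=X^d_{j+1}$ and $X\cup Z=X^d_{j+2}$ for some $j$. By ${\cal C}_2$, each of $Q$ and $Z$ is the terminal set of a block. Both $P$ and $X\cup Z$ are traces of down-sets. So \eqref{eq:test} fails if and only if the block of $Q$ precedes the block of $Z$.

One topological scan of $\cD_d$ computes, for every block, the largest layer of a terminal in a strictly preceding block. For the block of $Z$, this number is at most $j+1$, with equality if and only if the block of $Q$ precedes it. After one scan for $d$, each test of this kind takes constant time.

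\smallskip
\noindent\emph{Case 3: $d\ne\tp(X\cup Z)$.} Then $\tp(X\cup Z)\in Q$. Let $W$ be the one of $P$ and $Z$ that contains $d$. The parent of $W$ contains $Q$, so its top is not $d$. By ${\cal C}_1$, $W$ is the last set in the chain of $d$. A given set plays the role of $P$ in at most one test, and the role of $Z$ in at most two. Hence at most three tests of this kind belong to any one $d$.

We check \eqref{eq:test} directly for each of them. We count the terminals of $F_d$ that lie in $P\cup Z$, compare the count with $|P|+|Z|$, and search $\cD_d$ backward from these terminals. This takes time linear in the size of $\cD_d$.

\smallskip
Altogether we spend constant time per test, plus a constant number of scans of each local strip. The bound follows from Lemma~\ref{lem:strips}(2).
\end{proof}

Lemmas~\ref{lem:candidate} and \ref{lem:tests} together give the following.

\begin{theorem}\label{thm:buildH}
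Given the local strips, the skeleton $\cH$ can be built in $\Oh(m\log k)$ time.
\end{theorem}

\section{Computing the projection mapping}\label{sec:projection}

The projection of a vertex may have $\Omega(k)$ edges. However, the vertex lies in only $\Oh(\log k)$ local strips, and we shall see that each of them contributes one subpath. For active $d$ and $v\in F_d$, define
\[
\alpha_d(v)=\max\{\lay_d(s): s\in S\cap F_d,\ s\preceq_d v\},\qquad
\beta_d(v)=\min\{\lay_d(s): s\in S\cap F_d,\ v\preceq_d s\}.
\]
The first set is non-empty because $d\preceq_d v$, and the minimum of an empty set is $\infty$. A forward and a backward scan of $\cD_d$ compute these values for all $v\in F_d$.

\begin{lemma}\label{lem:alphabeta}
For every set $X^d_j$ in the chain of $d$,
\[
N(X^d_j)=\{v\in F_d:\beta_d(v)\le j\}\qquad\text{and}\qquad F(X^d_j)=\{v\in F_d:\alpha_d(v)\le j\}.
\]
Hence $X^d_j$ distinguishes $v$ if and only if $v\in F_d$ and $\alpha_d(v)\le j<\beta_d(v)$.
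\end{lemma}
\begin{proof}
Call the two sets on the right-hand sides $N'$ and $F'$. Both are down-sets. The members of $\cM$ with trace $X^d_j$ are exactly the down-sets of $\cD_d$ with this trace, and at least one exists. Any such down-set contains every vertex that precedes a terminal of $X^d_j$, and contains no vertex preceded by a terminal outside $X^d_j$. So it lies between $N'$ and $F'$. In particular, $N'\subseteq F'$. Moreover, $X^d_j\subseteq N'$ and $F'\cap S\subseteq X^d_j$, since every terminal of $F_d$ precedes itself. Therefore $N'$ and $F'$ both have trace $X^d_j$, and they are the smallest and the largest such down-sets.
\end{proof}

\begin{theorem}\label{thm:buildpi}
Given the local strips and $\cH$, the projection mapping can be computed in $\Oh(m\log k)$ time.
\end{theorem}
\begin{proof}
For each position in each chain, precompute the nearest positions, at or before it and at or after it, whose sets belong to $\cL^*$. Now fix a vertex $v$. By Lemma~\ref{lem:alphabeta}, only the chains of the $\Oh(\log k)$ active terminals $d$ with $v\in F_d$ are relevant to $v$. For each such $d$, that lemma and ${\cal C}_1$ give two things in constant time:
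\begin{itemize}
\item the members of $\cL^*$ in the chain that distinguish $v$, whose edges form a possibly empty subpath of $T^*$, specified by its end nodes and end edges;
\item the smallest member $X$ of $\cL^*$ in the chain with $v\in N(X)$, if there is one.
\end{itemize}
The chains partition $\cL$, so the subpaths are edge-disjoint, and together they account for all members of $\cL^*$ that distinguish $v$.

Suppose some subpath is non-empty. Then $v$ is stretched. By Theorem~\ref{thm:projection}(1), the union of the subpaths is the path of $T^*$ obtained from $\pi(v)$ by contracting the cycles. Its ends are the two nodes that occur exactly once among the end nodes of the non-empty subpaths. We find them, along with the corresponding end edges, in $\Oh(\log k)$ time by counting in an array. The path $\pi(v)$ begins and ends with these tree edges, so we obtain its endpoints in $\cH$.

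Suppose all subpaths are empty. Then $v$ is not stretched, by Theorem~\ref{thm:projection}(1). By Theorem~\ref{thm:projection}(2), $\pi(v)$ is the smallest $X\in\cL^*$ with $v\in N(X)$, or the root if there is no such set. We select it from the $\Oh(\log k)$ sets found above.

The scans take $\Oh(m\log k)$ time, and the remaining work takes $\Oh(n\log k)$ time.
\end{proof}

\section{Answering queries}\label{sec:queries}

Order $V$ by a depth-first traversal of the tree of $\cA$, listing the vertices stored at a node when the node is first visited. Every member of $\cA$ is then an interval of this ordering. We keep the ordering, the endpoints of these intervals, and the map $\Phi$. This takes $\Oh(n)$ space.

\subsection{Reporting an $S$-mincut that separates two vertices}

\begin{lemma}\label{lem:query}
Given $x,y\in V$, in $\Oh(1)$ time we can return a member of $\cA$ that separates them, or correctly report that no $S$-mincut does.
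\end{lemma}
\begin{proof}
Let $B_x$ and $B_y$ be the nodes storing $x$ and $y$. If $B_x=B_y$, no $S$-mincut separates them, by Theorem~\ref{thm:flesh}. Otherwise, test whether $y$ lies in the interval $B_x$. If it does not, return $B_x$. If it does, then $B_y\subsetneq B_x$, so $x\notin B_y$, and we return $B_y$.
\end{proof}

\subsection{Listing the edges of the cut}

Identify each vertex with its position in the ordering. Sort all adjacency lists by position in $\Oh(m)$ time, keeping them as arrays. We use the range-minimum technique of Muthukrishnan \cite{Mut}.

\begin{lemma}\label{lem:list}
With $\Oh(n)$ additional space and preprocessing time, the edges with exactly one endpoint in a given interval $[a,b]$ can be listed in $\Oh(1+z)$ time, where $z$ is their number.
\end{lemma}
\begin{proof}
Store the smallest neighbor of each vertex in an array, with a linear-size structure for constant-time range-minimum queries \cite{BF}. To list the edges that lead to positions below $a$, find the vertex $v\in[a,b]$ whose smallest neighbor is least. If that neighbor is at least $a$, stop. Otherwise, output the prefix of the adjacency list of $v$ that lies below $a$, and recurse on the parts of the current range to the left and right of $v$, with the same threshold $a$. Every call that does not stop outputs an edge and makes at most two further calls. The edges that lead to positions above $b$ are listed symmetrically.
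\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:rank} gives $\lambda$ and the ranks with $\Oh(\log^2k)$ max-flow computations and $\Oh(m\log^2k)$ additional time. Lemma~\ref{lem:strips} gives the local strips with $\Oh(\log k)$ further max-flow computations. Section~\ref{sec:flesh} and Theorems~\ref{thm:buildH} and \ref{thm:buildpi} then give $\Phi$, $\cH$ and $\pi$ in $\Oh(m\log k)$ time. Every step is deterministic. We discard the local strips, and what remains has size $\Oh(n)$.

Property 2 follows from Lemmas~\ref{lem:query} and \ref{lem:list}. An $S$-mincut has at most $\lambda$ edges because the weights are positive integers. Properties 1 and 3 are Theorem 2(1) and 2(3) of \cite{BP25}. The algorithm there for property 3 finds the nodes of the strip from $\Phi$, $\cH$ and $\pi$, and then orients the edges by comparing degrees. With weighted degrees in place of degrees, it runs in the same time on a weighted graph.
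\end{proof}

\section{Conclusion}

We have shown that the whole connectivity carcass can be built deterministically with $\Oh(\log^2k)$ max-flow computations. This cost comes entirely from the $\Oh(\log k)$ rounds of Section~\ref{sec:rank}, each of which uses $\Oh(\log k)$ computations. The number of ranks cannot be reduced asymptotically, but we do not know whether different rounds can share their flows.

The all-pairs structures of \cite{BP22,BKP,BPPb} draw on a hierarchy of carcasses, which can have $\Theta(n)$ members. Theorem~\ref{thm:main} speeds up the construction of each member. It does not by itself give an almost-linear bound for the whole hierarchy, and we leave that question open.

\end{document}
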